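\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Critical points of fields with a log-correlated Hessian]{Critical points of Gaussian fields with a log-correlated Hessian: Finiteness, tails and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a stationary Gaussian field on $\R^d$, $d\ge2$, that fails to be twice differentiable by a power of a logarithm has finitely many critical points. For all these fields the expected number is infinite. We show that a single exponent $\theta$ decides the question. If $\theta>0$, the number of critical points in the unit cube exceeds $x$ with probability $x^{-\theta+o(1)}$. If $\theta=0$, this probability is of order $1/\log x$. If $\theta<0$, the critical set is uncountable and has logarithmic Hausdorff dimension $|\theta|$. In particular, the Mat\'ern field of smoothness two has a locally finite critical set in the plane and an uncountable one in every higher dimension. The proofs combine a maximal inequality for conditional occupation densities with the fact that the determinant of the Hessian is a martingale in the scale.
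\end{abstract}
\maketitle

\section{Introduction}
Critical points of Gaussian fields are a basic object of random geometry and spatial statistics, see e.g.\ \cite{AT,AW,CCW}. They are usually counted with the Kac--Rice formula, which expresses their mean number through the determinant of the Hessian. If the Hessian does not exist, the formula gives no information. It is then natural to ask whether the critical points are really infinite in number, or whether only their mean is. For level crossings, questions of this type go back to the 1970s, see \cite{Du,Kl,GH}. In this paper we answer the question for fields in dimension $d\ge 2$ at the threshold of twice differentiability. We first describe the main example and then the class of fields that we treat.

\subsection{Mat\'ern fields}
A centred stationary Gaussian field $F$ on $\R^d$ has spectral density $f$ if $\E[F(0)F(t)]=\int e^{i\lambda\cdot t}f(\lambda)\dd\lambda$.

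\begin{definition}
The Mat\'ern field of smoothness $\nu>0$ is the centred stationary Gaussian field with spectral density $(1+|\lambda|^2)^{-\nu-d/2}$.
\end{definition}

For $\nu>2$ the field is of class $C^2$, and the number of critical points in a bounded set has finite mean. For $1<\nu<2$ the gradient has an occupation density, and the classical second moment method \cite{GH,Ka} gives infinitely many critical points with positive probability. The threshold case is $\nu=2$.

\subsection{Fields with a log-correlated Hessian}
At $\nu=2$, the Hessian is a matrix-valued log-correlated distribution. Each dyadic scale contributes the same variance to it. We also allow this variance to depend on the scale. Write $\langle\lambda\rangle=2+|\lambda|$.

\begin{definition}\label{def:class}
Let $a>0$. A centred stationary Gaussian field on $\R^d$ has a \emph{log-correlated Hessian of index $a$} if it has a spectral density $f$ such that, for some $c,C>0$,
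\begin{equation}\label{eq:f}
c\,\langle\lambda\rangle^{-d-4}(\log\langle\lambda\rangle)^{a-1}\le f(\lambda)\le C\,\langle\lambda\rangle^{-d-4}(\log\langle\lambda\rangle)^{a-1},\qquad\lambda\in\R^d.
\end{equation}
\end{definition}

Such a field has a $C^1$ version, which we always use. Its Hessian, smoothed at scale $r$, has variance of order $(\log(1/r))^a$. Isotropy is not required. The Mat\'ern field with $\nu=2$ has index $a=1$.

\section{Main results}
\begin{assumption}\label{ass}
Throughout, $d\ge2$ and $F$ has a log-correlated Hessian of index $a>0$. We set
\[
\theta=1-\frac{ad}{2}.
\]
\end{assumption}

Let $X=\nabla F$, $\mathcal C=\{t\in\R^d:X(t)=0\}$ and $Q=[0,1]^d$. Let $N$ be the cardinality of $\mathcal C\cap Q$, and let $N^*\le N$ be the number of local maxima of $F$ in $Q$. Our main result is that $N$ is finite when $\theta\ge0$, together with its tail.

\begin{thm}\label{thm:finite}
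Let $F$ satisfy Assumption \ref{ass} with $\theta\ge0$. Then, almost surely, every bounded set contains finitely many critical points. More precisely, the following holds as $x\to\infty$.
\begin{enumerate}
\item[i.] If $\theta>0$, then $\P(N>x)=x^{-\theta+o(1)}$ and $\P(N^*>x)=x^{-\theta+o(1)}$.
\item[ii.] If $\theta=0$, then there are $c,C>0$ such that
\[
\frac{c}{\log x}\le\P(N^*>x)\le\P(N>x)\le\frac{C}{\log x}.
\]
\end{enumerate}
\end{thm}

Since $\theta<1$, the means of $N$ and $N^*$ are infinite. The condition $\theta\ge 0$ is sharp, and for $\theta<0$ the same exponent measures the size of $\mathcal C$. Let $\mathcal H^\alpha_{\log}$ be the Hausdorff measure with gauge $r\mapsto(\log(1/r))^{-\alpha}$, and let $\dim_{\log}E=\inf\{\alpha>0:\mathcal H^\alpha_{\log}(E)=0\}$. Countable sets have logarithmic dimension zero.

\begin{thm}\label{thm:infinite}
Let $F$ satisfy Assumption \ref{ass} with $\theta<0$. Then $\P(N^*=\infty)>0$, and almost surely
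\[
\dim_{\log}\mathcal C=|\theta|.
\]
\end{thm}

Taking $a=1$ shows that the answer for the threshold Mat\'ern field depends on the dimension.

\begin{cor}
Let $F$ be the Mat\'ern field of smoothness $2$. If $d=2$, then $\mathcal C$ is almost surely locally finite, and $\P(N>x)\asymp1/\log x$. If $d\ge3$, then $\mathcal C$ is almost surely uncountable, with $\dim_{\log}\mathcal C=d/2-1$.
\end{cor}

\subsection{Related work}
For smooth fields, finiteness of $N$ follows from Bulinskaya's lemma or from the Kac--Rice formula \cite{AT,AW}. Conditions for a finite second moment are given by Aza\"is and Le\'on \cite{AL}, and conditions for higher moments by Gass and Stecconi \cite{GS}. Chevallier, Coeurjolly and Waagepetersen \cite{CCW} study critical points as a point process, with smoother Mat\'ern fields as a main example. All these results need a Hessian.

On the rough side, the classical tool is Berman's criterion for a square integrable occupation density \cite{Be,GH}. In one dimension, Klein \cite{Kl} showed that this criterion, together with an infinite second spectral moment, gives infinite level sets with positive probability. For the field $X$, Berman's criterion is exactly $\theta<0$. Our lower bounds belong to this tradition. They use second moments and the energy method, as in \cite{Ka}. The new content of Theorems \ref{thm:finite} and \ref{thm:infinite} lies in the upper bounds.

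Lifshits \cite{Li} found almost smooth Gaussian processes without local time; see also \cite{AHP}. A deterministic precedent for Theorem \ref{thm:finite} is the Takagi function. Almost all of its level sets are finite \cite{Bu}, while their mean cardinality is infinite \cite{LM}. Borderline behaviour also occurs in the work on polarity of points in the critical dimension \cite{DMX,HLX}. There the issue is whether the zero set is empty, whereas here it is non-empty for every $\theta$. We know of no earlier result that gives finitely many critical points for a non-degenerate stationary Gaussian field in dimension $d\ge2$ without mean-square second derivatives.

Lemma \ref{lem:doob} below uses a familiar idea: stop at the first point of a random set and compute the expected mass in the unexplored region. It underlies the capacity estimates in \cite{BPP} and the proof of Kolmogorov's estimate for critical branching processes in \cite{LPP}.

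\subsection{Outline of proof}
At resolution $2^{-j}$, the map $X$ is close to an affine map with matrix $S_j(t)$. For fixed $t$, the sequence $S_j(t)$ is a Gaussian random walk in the symmetric matrices. A critical point can have a companion at distance about $2^{-j}$ only if $S_j$ is within about one step of a singular matrix. We call such a scale a \emph{fold}. The critical points thus resemble a branching population that reproduces at folds. We split them into two classes.

A critical point with many folds makes the conditional expectation of the occupation density of $X$ at zero large, when we condition on a half-space that has this point on its boundary. If there are of order $\sqrt k$ folds among the scales $k<j\le 2k$, they contribute at least of order $k^\theta$. As the half-space moves, the conditional expectation is a martingale. Hence Doob's inequality controls all such points at once.

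Critical points with few folds are counted by a first moment. At resolution $2^{-k}$, the Kac--Rice weight $|\det S_k|$ is of order $k^{1-\theta}$, so we need to gain this full power. We obtain it from the fact that $\det S_j$ is a martingale, which is a consequence of stationarity. By Tanaka's formula, the walk has few folds up to scale $k$ with probability at most $k^{\theta-1+\eps}$. A further fold near scale $k$ reduces the weight by a factor $k^{-1/2}$. Therefore these critical points stop reproducing.

\medskip\noindent\textit{Outline of the paper:}
Section \ref{sec:aux} introduces the auxiliary processes and proves the maximal inequality. Section \ref{sec:count} contains the two counting estimates. Theorems \ref{thm:finite} and \ref{thm:infinite} are proved in Sections \ref{sec:pf1} and \ref{sec:pf2}. Appendix \ref{app:A} contains the Gaussian estimates, and Appendix \ref{app:B} the estimate on the number of folds.

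\section{Auxiliary processes}\label{sec:aux}
Constants $c,C>0$ may change from line to line. They depend on $f$ and on parameters that have been fixed. We write
\[
s_j=j^{(a-1)/2},\qquad w_j=j^{a/2}=s_j\sqrt j,\qquad v_p=w_{2^p}^d=2^{(1-\theta)p}.
\]
For a symmetric matrix $A$ with eigenvalues $\mu_i(A)$, let $|A|$ be its operator norm, and put
\[
\mu_*(A)=\min_i|\mu_i(A)|,\qquad\pi(A,r)=\prod_{i=1}^d\big(|\mu_i(A)|+r\big).
\]
For a subset of $\R^d$, $|\cdot|$ is Lebesgue measure. We use the sub-Gaussian norm $\|Y\|_\psi=\sup_{r\ge1}r^{-1/2}\|Y\|_{L^r}$. It does not increase under conditional expectation, and $\P(|Y|>x\|Y\|_\psi)\le2e^{-cx^2}$.

\subsection{Decomposition into scales}
Fix a non-zero $g\in C_c^\infty((0,1)^d)$ and independent white noises $W^j$ on $\R^d$, $j\ge1$. For $\kappa>0$, set
\[
Y^j(t)=\kappa s_j4^{-j}\int2^{jd/2}g(2^j(t-r))\,W^j(\mathrm dr).
\]
This field has spectral density $(2\pi)^{-d}\kappa^2s_j^22^{-j(d+4)}|\hat g(2^{-j}\lambda)|^2$. Let $G$ be a stationary Gaussian field with spectral density $\kappa^2\langle\lambda\rangle^{-10d}$. Since $\hat g$ decays rapidly, the sum of all these densities is at most $C\kappa^2f$. Fix $\kappa$ so small that the difference $\tilde f$ between $f$ and this sum is non-negative.

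Let $Z^j$ be a stationary Gaussian field whose spectral density is $\tilde f$ restricted to $\{2^{j-1}<|\lambda|\le2^j\}$, or to $\{|\lambda|\le2\}$ if $j=1$. Take all these fields independent, and put
\[
F^1=G+Y^1+Z^1,\qquad F^j=Y^j+Z^j\quad(j\ge2).
\]
We realise $F$ as $\sum_{j\ge1}F^j$. The \emph{Hessian walk} at $t$ is
\[
S_j(t)=\sum_{i\le j}\nabla^2F^i(t).
\]
To measure the error of the corresponding linearisation, let $\rho=4d$ and
\[
e_{ij}(t)=\begin{cases}2^{-j}\sup_{|u-t|\le\rho2^{-j}}|\nabla^3F^i(u)|,&i\le j,\\[2pt]
2^{j}\sup_{|u-t|\le\rho2^{-j}}|\nabla F^i(u)|,&i>j,\end{cases}
\qquad\Delta_j(t)=\sum_{i\ge1}e_{ij}(t).
\]
By Taylor's formula, for all $u,u'$ within distance $\rho2^{-j}$ of $t$,
\begin{equation}\label{eq:lin}
|X(u')-X(u)-S_j(t)(u'-u)|\le C_02^{-j}\Delta_j(t),
\end{equation}
with $C_0=C_0(d)$.

\subsection{Prediction from a half-space}
For $b\in\{1,\dots,d\}$ and $x\in\R$, let $\mathcal F^b_x$ be generated by $G$, all the $Z^j$, and the restrictions of all the $W^j$ to $\{r:r_b\le x\}$. By the choice of the support of $g$, both $X(t)$ and $S_j(t)$ are $\mathcal F^b_{t_b}$-measurable.

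Given $\mathcal F_x^b$, the vector $X(u)$ is Gaussian. We denote its conditional mean by $X^b_x(u)$ and its conditional covariance, which is deterministic, by $\Sigma^b(u_b-x)$. The predicted increment at $t$ is
\[
P^b(t,h)=X^b_{t_b}(t+h)-X(t).
\]
The following quantity is bounded when the scale $j$ is a fold at $t$ and all error terms have their typical size:
\begin{equation}\label{eq:A}
A_j(t)=\frac{|S_j(t)|}{w_j}+\frac{\mu_*(S_j(t))}{s_j}+\frac{2^j}{s_j}\max_b\sup_{|h|\le\rho2^{-j}}|P^b(t,h)-S_j(t)h|.
\end{equation}
The law of $(S_j(t),\Delta_j(t),A_j(t))_{j\ge1}$ does not depend on $t$.

\begin{lemma}\label{lem:gauss}
The following estimates hold for all $i,j\ge1$.
\begin{enumerate}
\item[i.] On the space of symmetric matrices, the covariance of $\nabla^2F^j(0)$ lies between $cs_j^2$ and $Cs_j^2$ times the identity. Every $2\times2$ minor of $\nabla^2F^j(0)$ has mean zero.
\item[ii.] $\|e_{ij}(0)\|_\psi\le Cs_j2^{-3|i-j|/4}$. In particular, $\|\Delta_j(0)\|_\psi\le Cs_j$.
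\item[iii.] If $2^{-j}\le y\le2^{1-j}$, then $cs_j^24^{-j}\Id\le\Sigma^b(y)\le Cs_j^24^{-j}\Id$.
\item[iv.] The field $X_x^b(u)$ has a version that is continuous in $(x,u)$. For this version, there is an integrable random variable $\mathsf H$ such that
\[
|A_j(t)-A_j(t')|\le\mathsf H\,4^j|t-t'|^{1/3}\qquad\text{for all }j\ge1,\ t,t'\in Q.
\]
\end{enumerate}
\end{lemma}
The proof is in Appendix \ref{app:A}. By i., the covariance of $S_j(0)$ is of order $w_j^2$.

\subsection{The potential of a point}
Let $\varphi_\Sigma$ be the centred Gaussian density with covariance $\Sigma$. The sets
\[
H^b_j=\{h:2^{-j}<h_b\le2^{1-j},\ |h|\le\rho2^{-j}\}
\]
are disjoint for fixed $b$. Define
\[
U_j^b(t)=\int_{H_j^b}\varphi_{\Sigma^b(h_b)}(P^b(t,h))\dd h,\qquad U_{>k}(t)=\sum_{b=1}^d\sum_{j>k}U^b_j(t).
\]

\begin{lemma}\label{lem:doob}
For every integer $k\ge0$, every closed cube $I$ of side $2^{-k}$ and every $M>0$,
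\[
\P\big(\exists t\in\mathcal C\cap I:\ U_{>k}(t)>M\big)\le C|I|/M.
\]
\end{lemma}
\begin{proof}
Fix $b$ and $J>k$. For $x<u_b$, let $\phi(x,u)=\varphi_{\Sigma^b(u_b-x)}(X_x^b(u))$. This is the conditional density of $X(u)$ at $0$ given $\mathcal F_x^b$, so it is a martingale in $x<u_b$. Its mean is the density of $X(0)$ at $0$.

Let $I^+$ be the $\rho2^{-k}$-neighbourhood of $I$. Then
\[
\mathcal M_x=\int_{I^+}\phi\big(x\wedge(u_b-2^{-J}),u\big)\dd u
\]
is a bounded, continuous, non-negative martingale with mean at most $C|I|$. If $t\in\mathcal C\cap I$, then $X^b_{t_b}(t+h)=P^b(t,h)$ for all $h$. Hence $\mathcal M_{t_b}\ge\sum_{k<j\le J}U_j^b(t)$. By Doob's inequality, the last sum exceeds $M/d$ for some $t\in\mathcal C\cap I$ with probability at most $C|I|/M$. Let $J\to\infty$ and sum over $b$.
\end{proof}

\subsection{Rich blocks}
For $p\ge0$, \emph{block $p$} consists of the scales $2^p<j\le2^{p+1}$.

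\begin{definition}
Block $p$ is \emph{$(K,\gamma)$-rich at $t$} if at least $\gamma2^{p/2}$ of its scales satisfy $A_j(t)\le K$.
\end{definition}

\begin{lemma}\label{lem:rich}
For all $K,\gamma>0$ there is $c_*>0$ such that, if block $p$ is $(K,\gamma)$-rich at $t$, then
\[
\sum_{b=1}^d\ \sum_{2^p<j\le2^{p+1}}U_j^b(t)>c_*2^{\theta p}.
\]
\end{lemma}
\begin{proof}
Suppose that $A_j(t)\le K$. There is a unit vector $e$ with $|S_j(t)e|\le Ks_j$. After changing its sign if necessary, $e_b\ge d^{-1/2}$ for some $b$. The tube
\[
\big\{ye/e_b+z:\ 2^{-j}<y\le2^{1-j},\ z_b=0,\ |z|\le2^{-j}j^{-1/2}\big\}
\]
lies in $H_j^b$ and has volume $c2^{-jd}j^{-(d-1)/2}$. As $|S_j(t)|\le Ks_j\sqrt j$, every $h$ in the tube satisfies $|S_j(t)h|\le CKs_j2^{-j}$. By \eqref{eq:A}, also $|P^b(t,h)|\le CKs_j2^{-j}$.

By Lemma \ref{lem:gauss} iii., the integrand of $U_j^b(t)$ is at least $c(s_j2^{-j})^{-d}$ on the tube. Thus
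\[
U_j^b(t)\ge cs_j^{-d}j^{-(d-1)/2}=cj^{\theta-1/2}.
\]
Summing over $\gamma2^{p/2}$ such scales gives the claim.
\end{proof}

The next proposition is the key probabilistic estimate. Its proof is postponed to Appendix~\ref{app:B}.

\begin{prop}\label{prop:few}
For every $\eps>0$ there are $K,\gamma,\eta,C>0$ with the following property. For $0\le q\le n$, let $\mathcal A_{q,n}(t)$ be the event that at most $\eta n$ of the blocks $q,\dots,n-1$ are $(K,\gamma)$-rich at $t$. Then
\[
\P(\mathcal A_{q,n}(t))\le C2^{\eps n}\,v_q/v_n.
\]
\end{prop}

\section{Counting estimates}\label{sec:count}
\subsection{Critical points with few rich blocks}
Fix $0<\eps\le1/(6(d+1))$, and take $K,\gamma,\eta$ from Proposition \ref{prop:few}. In Sections \ref{sec:count}--\ref{sec:pf2}, \emph{rich} means $(K+1,\gamma)$-rich, and $c_*$ is the corresponding constant of Lemma \ref{lem:rich}.

For $0\le q\le n$, let $\mathcal C_{q,n}$ be the set of $t\in\mathcal C\cap Q$ such that, for every $l\ge n$, at most $\eta l$ of the blocks $q,\dots,l-1$ are rich at $t$.

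\begin{prop}\label{prop:count}
For all $0\le q\le n$ and $x\ge1$,
\[
\P(\#\mathcal C_{q,n}>x)\le C\Big(v_q2^{-n/3}+v_q2^{(d+1)\eps n}x^{-1}\Big)^{1-\eps}.
\]
\end{prop}
\begin{proof}
Since $v_q\ge1$, we may assume that $n$ is large. A \emph{$j$-cube} is a closed dyadic cube $I\subset Q$ of side $2^{-j}$, and $t_I$ is its lowest corner. By \eqref{eq:lin}, $X(I)$ lies in a box whose axes are eigenvectors of $S_j(t_I)$ and whose sides have lengths $C2^{-j}(|\mu_i(S_j(t_I))|+\Delta_j(t_I))$. Therefore
\begin{equation}\label{eq:vol}
|X(I)|\le C\pi(S_j(t_I),\Delta_j(t_I))\,|I|.
\end{equation}

\emph{Step 1: Passing to corners.} Put $k_l=2^{l+4}$ and $\Omega_n=\{\mathsf H\le2^{2^n}\}$. Then $\P(\Omega_n^c)\le C2^{-2^n}$, which is negligible. Let $l\ge n$, and let $t$ belong to a $k_l$-cube $I$. On $\Omega_n$, Lemma \ref{lem:gauss} iv.\ gives $|A_j(t)-A_j(t_I)|\le1$ for all $j\le2^l$. Hence a block $p<l$ that is $(K,\gamma)$-rich at $t_I$ is rich at $t$. It follows that, on $\Omega_n$,
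\begin{equation}\label{eq:corner}
\mathcal A_{q,l}(t_I)\text{ holds for all }l\ge n\text{ and all $k_l$-cubes $I$ that meet }\mathcal C_{q,n}.
\end{equation}

\emph{Step 2: Exceptional values.} Let $l\ge n$, $k=k_l$ and $k\le j\le2k$. Call a $j$-cube $I$ \emph{regular} if
\[
\Delta_j(t_I)\le k^\eps s_k\qquad\text{and}\qquad|S_j(t_I)|\le k^\eps w_k.
\]
Call it \emph{folded} if it is regular and $\mu_*(S_j(t_I))\le C_0k^\eps s_k$. By \eqref{eq:vol}, Lemma \ref{lem:gauss} and the Cauchy--Schwarz inequality,
\begin{align}
\E\big[|X(I)|;\ I\text{ not regular}\big]&\le Cv_le^{-ck^{2\eps}}|I|,\label{eq:irr}\\
|X(I)|&\le Ck^{d\eps}v_l|I|&&\text{if $I$ is regular},\label{eq:reg}\\
|X(I)|&\le Ck^{d\eps-1/2}v_l|I|&&\text{if $I$ is folded}.\label{eq:fold}
\end{align}

Let $\mathcal E_l$ be the union of the sets $X(I)$ over all $j$-cubes $I$, $k<j\le2k$, of the following two kinds: those that are not regular, and those that are folded and lie in a $k$-cube $I'$ for which $\mathcal A_{q,l}(t_{I'})$ holds. Among the cubes of the second kind, it suffices to keep the maximal ones. These have disjoint interiors, so their expected total volume is at most $\P(\mathcal A_{q,l}(0))$. By \eqref{eq:irr}, \eqref{eq:fold} and Proposition \ref{prop:few},
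\begin{equation}\label{eq:E}
\E|\mathcal E_l|\le Ckv_le^{-ck^{2\eps}}+Ck^{d\eps-1/2}2^{\eps l}v_q\le Cv_q2^{-l/3}.
\end{equation}

For $y\in\R^d$, let $\mathcal N(y)$ be the number of $k_n$-cubes $I$ such that $y\in X(I)$ and $\mathcal A_{q,n}(t_I)$ holds. By \eqref{eq:irr}, \eqref{eq:reg} and Proposition \ref{prop:few},
\begin{equation}\label{eq:N}
\E\int\mathcal N(y)\dd y\le Cv_q2^{(d+1)\eps n}.
\end{equation}

\emph{Step 3: Separation.} Suppose that $\Omega_n$ holds and that $0\notin\bigcup_{l\ge n}\mathcal E_l$. We claim that distinct points $t,t'\in\mathcal C_{q,n}$ satisfy $|t-t'|\ge2^{-k_n}$.

Otherwise $2^{-j}\le|t-t'|<2^{1-j}$ for some $j\in(k_l,2k_l]$ with $l\ge n$. Let $I$ be a $j$-cube containing $t$. Since $X(t)=X(t')$, \eqref{eq:lin} gives $\mu_*(S_j(t_I))\le C_0\Delta_j(t_I)$. So $I$ is either folded or not regular. By \eqref{eq:corner}, in both cases $0\in X(I)\subset\mathcal E_l$, a contradiction.

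Thus each $k_n$-cube contains at most $C_d$ points of $\mathcal C_{q,n}$, where $C_d$ depends only on $d$. By \eqref{eq:corner}, $\#\mathcal C_{q,n}\le C_d\mathcal N(0)$.

\emph{Step 4: The value zero.} Let $\mathcal V(y)$ be the event that $y\in\bigcup_{l\ge n}\mathcal E_l$ or $C_d\mathcal N(y)>x$. By Step 3, it remains to bound $\P(\mathcal V(0))$. From \eqref{eq:E} and \eqref{eq:N},
\begin{equation}\label{eq:V}
\int\P(\mathcal V(y))\dd y\le C\big(v_q2^{-n/3}+v_q2^{(d+1)\eps n}x^{-1}\big).
\end{equation}

Let $\chi\in C_c^\infty(\R^d)$ equal $1$ on the $\rho$-neighbourhood of $Q$. Add the function $t\mapsto\chi(t)\,y\cdot t$ to $G$. On $Q$, this shifts $X$ by $y$ and leaves all $S_j$, $\Delta_j$ and $A_j$ unchanged. So the original configuration belongs to $\mathcal V(0)$ if and only if the shifted one belongs to $\mathcal V(y)$. For $|y|\le1$, the shift has bounded norm in the Cameron--Martin space of $G$, which is a Sobolev space. The Cameron--Martin formula and H\"older's inequality give
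\[
\P(\mathcal V(0))\le C\,\P(\mathcal V(y))^{1-\eps},\qquad|y|\le1.
\]
Together with \eqref{eq:V}, this proves the proposition.
\end{proof}

\subsection{A second moment estimate for local maxima}
Put
\[
\sigma(r)=r\big(\log(2+1/r)\big)^{a/2},\qquad\mathcal I_k=\sum_{j=1}^kj^{\theta-1}.
\]
For distinct $t,t'\in Q$, we have the following bound:
\begin{equation}\label{eq:two}
\text{the density of }(X(t),X(t'))\text{ is at most }C\sigma(|t-t'|)^{-d}.
\end{equation}
To see this, let $h=t'-t$. The vectors $X(t')\pm X(t)$ are independent, with covariances $2\int\lambda\lambda^{\mathsf T}(1\pm\cos(\lambda\cdot h))f(\lambda)\dd\lambda$. Restrict the integrals to $|\lambda|\le1/|h|$ and use \eqref{eq:f}. The covariances are then bounded below by $c\,\Id$ and $c\sigma(|h|)^2\Id$, respectively.

\begin{lemma}\label{lem:second}
For all large $k$ there is a random variable $0\le\Lambda_k\le N^*$ with
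\[
\E\Lambda_k\ge ck^{1-\theta},\qquad\E\Lambda_k^2\le Ck^{2-2\theta}\mathcal I_k.
\]
\end{lemma}
\begin{proof}
Let $r=2^{-k}$ and
\[
E_t=\{|X(t)|\le rw_k/10\}\cap\{F(t+h)<F(t)\text{ for all }|h|=r\}.
\]
Let $\Lambda_k$ count the points $t\in3r\mathbb Z^d\cap[r,1-r]^d$ for which $E_t$ holds. Each of them gives a local maximum in the ball of radius $r$ around it. These balls are disjoint, so $\Lambda_k\le N^*$. By \eqref{eq:two},
\[
\E\Lambda_k^2\le Cw_k^d+Cw_k^{2d}\int_{r\le|h|\le\sqrt d}\sigma(|h|)^{-d}\dd h\le Ck^{2-2\theta}\mathcal I_k.
\]

For the first moment, we need $\P(E_0)\ge c(rw_k)^d$. Gaussian regression gives
\[
F(h)-F(0)=\tilde F(h)+X(0)\cdot\zeta(h),\qquad\zeta(h)=\Big(\int\lambda\lambda^{\mathsf T}f\dd\lambda\Big)^{-1}\int\lambda\sin(\lambda\cdot h)f\dd\lambda,
\]
where $\tilde F$ is independent of $X(0)$. Since $|\sin x-x|\le2\min(|x|,|x|^3)$, \eqref{eq:f} gives $|\zeta(h)-h|\le Cr^3w_k^2$ for $|h|=r$. Integrating \eqref{eq:lin} along the segment from $0$ to $h$, we obtain
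\[
\sup_{|h|=r}\big|\tilde F(h)-\tfrac12h\cdot S_k(0)h\big|\le Cr^2\Delta_k(0)+Cr^3w_k^2|X(0)|.
\]
The right-hand side has mean $o(r^2w_k)$. Moreover, $\P(S_k(0)\le-w_k\Id)\ge c$ by Lemma \ref{lem:gauss} i. So with probability bounded away from zero, $\tilde F(h)\le-r^2w_k/4$ for all $|h|=r$.

Independently of this, $|X(0)|\le rw_k/10$ with probability at least $c(rw_k)^d$. As $|\zeta(h)|\le2r$, the two events together imply $E_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:finite}}\label{sec:pf1}
By stationarity, local finiteness follows from the upper bounds on $\P(N>x)$.

\begin{proof}[Proof of Theorem \ref{thm:finite} i]
Let $q=\lceil\log_2x\rceil$ and $n=3q$. By Lemma \ref{lem:doob}, outside an event of probability $Cx^{-\theta}$, all $t\in\mathcal C\cap Q$ satisfy $U_{>0}(t)\le c_*2^{\theta q}$. By Lemma \ref{lem:rich}, no block $p\ge q$ is rich at such a point. In that case $\mathcal C\cap Q=\mathcal C_{q,n}$. Since $v_q\le Cx^{1-\theta}$, Proposition \ref{prop:count} gives
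\[
\P(N>x)\le Cx^{-\theta}+C\big(x^{-\theta+3(d+1)\eps}\big)^{1-\eps}.
\]
As $\eps$ can be taken arbitrarily small, $\P(N>x)\le x^{-\theta+o(1)}$.

For the lower bound, Lemma \ref{lem:second} gives $\E\Lambda_k^2\le Ck^{2-\theta}$. For a sufficiently large constant $C'$, this implies $\E[\Lambda_k;\Lambda_k>C'k]\le\frac12\E\Lambda_k$. Hence
\[
ck^{1-\theta}\le\E[N^*\wedge C'k]\le\E[N\wedge x]+C'k\,\P(N^*>x).
\]
By the upper bound, $\E[N\wedge x]\le x^{1-\theta+o(1)}$. Take $k=\lceil x^{1+\eps}\rceil$. Since $\theta<1$, the term $\E[N\wedge x]$ is then $o(k^{1-\theta})$. We obtain $\P(N^*>x)\ge cx^{-\theta(1+\eps)}$ for large $x$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite} ii]
Fix $\eps=1/(6(d+1))$, and let $n=\lceil\log_2x\rceil$. By Lemma \ref{lem:doob}, outside an event of probability $C/n$, all $t\in\mathcal C\cap Q$ satisfy $U_{>0}(t)\le c_*\eta n$. By Lemma \ref{lem:rich} with $\theta=0$, such a point has at most $\eta n$ rich blocks in total. In that case $\mathcal C\cap Q=\mathcal C_{0,n}$. Proposition \ref{prop:count} gives
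\[
\P(N>x)\le\frac Cn+C\big(x^{-1/3}+x^{-5/6}\big)^{1-\eps}\le\frac C{\log x}.
\]
Conversely, Lemma \ref{lem:second} and the Paley--Zygmund inequality give $\P(N^*>ck)\ge c/\log k$. Take $k$ proportional to $x$.
\end{proof}

\section{Proof of Theorem \ref{thm:infinite}}\label{sec:pf2}
For $\theta<0$ the sequence $\mathcal I_k$ is bounded. Lemma \ref{lem:second} and the Paley--Zygmund inequality give $\P(N^*\ge ck^{1-\theta})\ge c$ for all large $k$. Hence $\P(N^*=\infty)>0$.

\medskip\noindent\emph{Upper bound on the dimension.}
The sets $\mathcal C_{0,n}$ increase with $n$. By Proposition \ref{prop:count}, the probability that $\mathcal C_{0,n}$ is infinite tends to zero as $n\to\infty$. So almost surely all these sets are finite. Their union is countable, and it contains every point of $\mathcal C\cap Q$ that has only finitely many rich blocks.

Let $\mathcal D_p$ be the family of $2^p$-cubes that contain a critical point at which block $p$ is rich. By Lemmas \ref{lem:doob} and \ref{lem:rich},
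\[
\E\,\#\mathcal D_p\le C2^{|\theta|p}.
\]
For each $p_0$, the cubes in $\bigcup_{p\ge p_0}\mathcal D_p$ cover the remaining points of $\mathcal C\cap Q$. For the gauge $(\log(1/r))^{-\alpha}$ and large $p_0$, this cover has expected cost at most $C\sum_{p\ge p_0}2^{(|\theta|-\alpha)p}$. If $\alpha>|\theta|$, this tends to zero as $p_0\to\infty$. By stationarity, $\dim_{\log}\mathcal C\le|\theta|$ almost surely.

\medskip\noindent\emph{Lower bound on the dimension.}
Fix $0<\alpha<|\theta|$. Consider the measures $\mathfrak m_n(\mathrm dt)=n^d\mathbf 1\{|X(t)|\le1/n\}\dd t$ on $Q$. We have $\E\mathfrak m_n(Q)\ge c$, and \eqref{eq:two} gives
\[
\E\iint\Big(\log\Big(2+\frac1{|t-t'|}\Big)\Big)^\alpha\mathfrak m_n(\mathrm dt)\mathfrak m_n(\mathrm dt')\le C\sum_{j\ge1}j^{\alpha+\theta-1}<\infty.
\]
This also bounds $\E[\mathfrak m_n(Q)^2]$. By the inequalities of Paley--Zygmund and Markov, for each $n$ there is a probability of at least $c$ that $\mathfrak m_n$ has mass in $[c,C]$ and that the double integral is at most $C$. With probability at least $c$, this happens for infinitely many $n$.

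A weak limit along a subsequence of such $n$ is a non-zero measure $\mathfrak m$ on $\mathcal C\cap Q$, and its double integral is finite by lower semicontinuity. On a set of points $t$ of positive $\mathfrak m$-measure, the inner integral is bounded by some $M$. For these $t$, the ball of radius $r<1$ around $t$ has mass at most $M(\log(1/r))^{-\alpha}$. The mass distribution principle gives $\mathcal H^\alpha_{\log}(\mathcal C)>0$.

Thus $\dim_{\log}\mathcal C\ge\alpha$ with positive probability. This event is translation invariant, and $F$ is ergodic because it has a spectral density. So the event has probability one. Letting $\alpha\uparrow|\theta|$ completes the proof. \qed

\appendix
\section{Proof of Lemma \ref{lem:gauss}}\label{app:A}
We use repeatedly that $s_i/s_j\le(1+|i-j|)^{|a-1|/2}$. By construction, for every multi-index $\beta$ with $|\beta|\le d+3$,
\begin{equation}\label{eq:var}
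\operatorname{Var}(\partial^\beta F^i(0))\le Cs_i^24^{i(|\beta|-2)}.
\end{equation}
Apply the Sobolev inequality on cubes of side $2^{-i}$. The maximum of $n$ random variables has sub-Gaussian norm at most $C\sqrt{\log(1+n)}$ times the largest of their norms. So if a set $E$ is covered by $n$ such cubes, then for $0\le r\le3$,
\begin{equation}\label{eq:sup}
\Big\|\sup_E|\nabla^rF^i|\Big\|_\psi\le Cs_i2^{i(r-2)}\sqrt{\log(1+n)}.
\end{equation}
In particular, $\sum_iF^i$ converges locally in $C^1$.

\smallskip\noindent\emph{Proof of i.}
The upper bound is \eqref{eq:var}. For a symmetric matrix $A$,
\[
\operatorname{Var}\big(\operatorname{tr}(A\nabla^2Y^j(0))\big)=\kappa^2s_j^2\int\big(\operatorname{tr}(A\nabla^2g)\big)^2\ge cs_j^2|A|^2,
\]
because a non-zero differential operator with constant coefficients cannot annihilate $g$. This gives the lower bound. If $f_j$ is the spectral density of $F^j$, then
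\[
\E[\partial_{b_1}\partial_{b_2}F^j(0)\,\partial_{b_3}\partial_{b_4}F^j(0)]=\int\lambda_{b_1}\lambda_{b_2}\lambda_{b_3}\lambda_{b_4}f_j(\lambda)\dd\lambda.
\]
This is symmetric in the four indices. Hence the $2\times2$ minors have mean zero.

\smallskip\noindent\emph{Proof of ii.}
By \eqref{eq:sup}, $\|e_{ij}(0)\|_\psi\le Cs_i2^{-|i-j|}\sqrt{1+|i-j|}\le Cs_j2^{-3|i-j|/4}$.

\smallskip\noindent\emph{Proof of iii.}
We have
\begin{equation}\label{eq:Sigma}
\Sigma^b(y)=\kappa^2\sum_{i\ge1}s_i^24^{-i}\int_{\{z_b<2^iy\}}\nabla g(z)\nabla g(z)^{\mathsf T}\dd z.
\end{equation}
For $y\ge2^{-j}$, the integral with $i=j$ covers the support of $g$ and is a fixed positive definite matrix. This gives the lower bound. The terms with $i\ge j$ sum to at most $Cs_j^24^{-j}$. Since $|\nabla g(z)|\le C|z_b|$, for $y\le 2^{1-j}$ a term with $i<j$ is at most $Cs_i^24^{-i}8^{i-j}$. These terms also sum to at most $Cs_j^24^{-j}$.

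\smallskip\noindent\emph{Proof of iv.}
By \eqref{eq:Sigma},
\[
\E|X_x^b(u)-X_{x'}^b(u)|^2\le C\sum_is_i^22^{-i}|x-x'|\le C|x-x'|.
\]
Also, $\E|X_x^b(u)-X_x^b(u')|^2\le\E|X(u)-X(u')|^2\le C|u-u'|$. By Kolmogorov's criterion, the Gaussian fields $X_x^b(u)$ and $X(u)$ have versions that are $\frac13$-H\"older on compact sets, with integrable H\"older constants. Next, for $t,t'\in Q$,
\[
|S_j(t)-S_j(t')|\le C2^{3j/2}|t-t'|\sum_{i\ge1}2^{-3i/2}\sup_Q|\nabla^3F^i|,
\]
and the last sum is integrable by \eqref{eq:sup}. Insert these bounds into \eqref{eq:A}. The claim follows because $\mu_*$ is $1$-Lipschitz and $w_j\ge s_j\ge j^{-1/2}$. \qed

\section{Proof of Proposition \ref{prop:few}}\label{app:B}
We work at $t=0$. We first interpolate the Hessian walk and introduce the local time of its determinant. We then show that this local time is rarely small in most blocks. Finally, we show that a block in which it is not small is rich.

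\subsection{The determinant martingale}
For each $j$, add an independent Brownian bridge to $\nabla^2F^j(0)$, so as to obtain a Brownian motion on $[0,1]$, with values in the symmetric matrices, that ends at $\nabla^2F^j(0)$. Concatenating these motions gives a continuous Gaussian process $(B_x)_{x\ge0}$ with independent increments and $B_j=S_j(0)$. Let $(\mathcal B_x)$ be its filtration, and put $D_x=\det B_x$.

The quadratic term of $\Xi\mapsto\det(A+\Xi)$ is a linear combination of $2\times2$ minors of $\Xi$. By Lemma \ref{lem:gauss} i., the drift in It\^o's formula for $D$ therefore vanishes, and $D$ is a martingale. Let $L$ be its local time at zero. By Tanaka's formula \cite[Chapter VI]{RY},
\begin{equation}\label{eq:tanaka}
|D_x|-L_x=\int_0^x\operatorname{sgn}(D_y)\dd D_y\quad\text{is a martingale},
\end{equation}
and $L$ increases only on the zero set of $D$.

\begin{lemma}\label{lem:det}
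Let $A$ be a symmetric matrix, and let $\Xi$ be a centred Gaussian symmetric matrix with covariance at most $Cr^2$ times the identity. Then $\E|\det(A+\Xi)|\le C\pi(A,r)$. If the covariance is also at least $cr^2$ times the identity, then for $0<u\le1$,
\[
\P\big(|\det(A+\Xi)|\le(u^2/3)^d\pi(A,r)\big)\le Cu.
\]
\end{lemma}
\begin{proof}
Order the eigenvalues increasingly. Weyl's inequality $|\mu_i(A+\Xi)-\mu_i(A)|\le|\Xi|$ gives $|\det(A+\Xi)|\le\pi(A,r)(1+|\Xi|/r)^d$. This proves the first claim.

For the second, we may write $\Xi$ in law as $\Xi'+cr\xi\,\Id$, where $\xi$ is standard normal and independent of $\Xi'$. Conditioning on $\Xi'$ shows that $\P(\mu_*(A+\Xi)\le ur)\le Cu$. Also $\P(|\Xi|>r/u)\le Cu$. Outside these two events, for every $i$,
\[
|\mu_i(A)|+r\le|\mu_i(A+\Xi)|+2r/u<3u^{-2}|\mu_i(A+\Xi)|.\qedhere
\]
\end{proof}

We also need to control the size of $B$. Put $z_p=\sup_{x\le2^{p+1}}|B_x|/w_{2^p}$. Let $\omega_p$ be the oscillation of $B$ on $[2^p,2^{p+1}]$, or on $[0,2]$ if $p=0$, divided by $w_{2^p}$. The $\omega_p$ are independent and $\E e^{\omega_p}\le C$. Since $z_p\le\sum_{r\le p}2^{-a(p-r)/2}\omega_r$, we have $\sum_{p<n}z_p\le C\sum_{p<n}\omega_p$. By the exponential Markov inequality, there is $C_1$ such that
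\begin{equation}\label{eq:norm}
\P\Big(\sum_{p<n}z_p>C_1n\Big)\le1/v_n\qquad\text{for all }n.
\end{equation}

\subsection{Blocks with little local time}
For $\delta\in(0,1)$, call block $p$ \emph{poor} if $L_{2^{p+1}}-L_{2^p}\le\delta v_p$.

\begin{lemma}\label{lem:poor}
For every $\eps>0$ there are $\delta,\eta_0,C>0$ such that, for $0\le q\le n$,
\[
\P(\text{at most $\eta_0n$ of the blocks $q,\dots,n-1$ are not poor})\le C2^{\eps n}v_q/v_n.
\]
\end{lemma}
\begin{proof}
In the displays of this proof, the constants do not depend on $\delta$ or $\eta_0$. Put $\Psi_p=|D_{2^p}|+2\delta v_p$. Write $\E_p$ and $\P_p$ for conditioning on $\mathcal B_{2^p}$.

Stop the martingale \eqref{eq:tanaka} at time $2^{p+1}$, or earlier if the local time accumulated since $2^p$ exceeds $\delta v_p$. This gives
\[
\E_p\big[|D_{2^{p+1}}|;\ p\text{ poor}\big]\le|D_{2^p}|+\delta v_p=:y.
\]
By Lemma \ref{lem:det}, there is $c_0>0$ such that $\P_p(|D_{2^{p+1}}|\le c_0v_p)\le v_p/(2v_{p+1})$ for all $p$. Hence $\P_p(p\text{ poor})\le v_p/(2v_{p+1})+y/(c_0v_p)$, and
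\begin{equation}\label{eq:step1}
\E_p[\Psi_{p+1};\ p\text{ poor}]\le y+\delta v_p+C\delta y\le(1+C\delta)\Psi_p.
\end{equation}
Without the restriction, Lemma \ref{lem:det} and $\Psi_p\ge2\delta v_p$ give
\begin{equation}\label{eq:step2}
\E_p[\Psi_{p+1}]\le C\delta^{-1}\big(1+|B_{2^p}|/w_{2^p}\big)^d\,\Psi_p.
\end{equation}

Fix $E\subset\{q,\dots,n-1\}$ with $\#E\le\eta_0n$. Let $\kappa_p$ be the factor in front of $\Psi_p$ in \eqref{eq:step2} if $p\in E$, and the one in \eqref{eq:step1} otherwise. It is $\mathcal B_{2^p}$-measurable. Let $\mathcal P_E$ be the event that all blocks in $\{q,\dots,n-1\}\setminus E$ are poor. Iterating \eqref{eq:step1} and \eqref{eq:step2} yields
\[
\E\Big[\Psi_n\prod_{q\le p<n}\kappa_p^{-1};\ \mathcal P_E\Big]\le\E\Psi_q\le Cv_q.
\]
If $\sum_{p<n}z_p\le C_1n$, then $\prod_{p\in E}(1+z_p)\le(1+C_1/\eta_0)^{\eta_0n}$ by the inequality of arithmetic and geometric means. Moreover, $\Psi_n\ge2\delta v_n$, and there are at most $(e/\eta_0)^{\eta_0n}$ sets $E$. With \eqref{eq:norm}, the probability in the lemma is therefore at most
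\[
\frac1{v_n}+\frac{Cv_q}{\delta v_n}\,(1+C\delta)^n\Big[\frac{C}{\delta\eta_0}\Big(1+\frac{C_1}{\eta_0}\Big)^d\Big]^{\eta_0n}.
\]
Choose first $\delta$ and then $\eta_0$ small enough.
\end{proof}

\subsection{From local time to folds}
The error terms in \eqref{eq:A} are not independent of the zeros of $D$. We deal with this by showing that the set of the first $m$ scales at which $D$ vanishes has entropy of order $m$, so that a union bound applies.

\begin{lemma}\label{lem:folds}
For all $\delta\in(0,1)$ and $R\ge1$ there are $K,\gamma,c,C>0$ such that, for all $p$,
\[
\P\big(z_p\le R,\text{ and block $p$ is neither poor nor $(K,\gamma)$-rich at }0\big)\le C\exp(-c2^{p/2}).
\]
\end{lemma}
\begin{proof}
Put $k=2^p$ and $m=\lceil2\gamma\sqrt k\rceil$, with $\gamma$ to be chosen. Let $\tau_1$ be the first zero of $D$ in $[k,\infty)$. Recursively, let $j_r=\lfloor\tau_r\rfloor+1$, and let $\tau_{r+1}$ be the first zero of $D$ in $[j_r,\infty)$. These times are infinite if there is no such zero.

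\smallskip\emph{Step 1: Many scales contain a zero.} Let $T=\inf\{x:|B_x|>Rw_k\}$. Put $\ell_r=L_{j_r\wedge T}-L_{\tau_r\wedge T}$ if $j_r\le2k$, and $\ell_r=0$ otherwise. In the first case, the quadratic variation of $D$ on $[\tau_r\wedge T,j_r\wedge T]$ is at most $Cs_k^2(Rw_k)^{2d-2}\le Cv_p^2/k$. By \eqref{eq:tanaka} and the exponential inequality for continuous martingales,
\[
\E\big[\exp(\ell_r\sqrt k/v_p)\,\big|\,\mathcal B_{\tau_r}\big]\le C.
\]
Hence, if $\gamma$ is small enough,
\[
\P\Big(\sum_{r\le m}\ell_r>\delta v_p\Big)\le C^me^{-\delta\sqrt k}\le Ce^{-c\sqrt k}.
\]
If $z_p\le R$ and block $p$ is not poor, then $\sum_{r\ge1}\ell_r>\delta v_p$. Outside the event just estimated, this forces $j_m\le2k$.

\smallskip\emph{Step 2: These scales have small entropy.} Let $n_r=j_{r+1}-j_r\ge1$. Condition on $\mathcal B_{\tau_r}$, and let $x\ge1$ be an integer with $j_r+x\le2k$. The matrix $A=B_{\tau_r}$ is singular, so $\pi(A,s_k)\le x^{-1/2}\pi(A,s_k\sqrt x)$. If $n_r>x$, then $D$ has no zero in $[j_r,j_r+x)$. Optional stopping and Lemma \ref{lem:det} give
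\[
\E\big[|D_{j_r+x}|;\ n_r>x\,\big|\,\mathcal B_{\tau_r}\big]\le\E\big[|D_{j_r}|\,\big|\,\mathcal B_{\tau_r}\big]\le Cx^{-1/2}\pi(A,s_k\sqrt x).
\]
The increment $B_{j_r+x}-A$ has conditional covariance of order $xs_k^2$. By the second part of Lemma \ref{lem:det}, with $u=x^{-1/(4d+2)}$,
\[
\P(n_r>x\,|\,\mathcal B_{\tau_r})\le Cu+Cu^{-2d}x^{-1/2}\le Cx^{-1/(4d+2)}.
\]
Consequently $\E[n_r^{1/(8d+4)};\,j_{r+1}\le2k\,|\,\mathcal B_{\tau_r}]\le C$. Iterating this bound and using Markov's inequality, we find a constant $K_1$ with
\[
\P\Big(j_m\le2k,\ \prod_{r<m}n_r>K_1^m\Big)\le e^{-m}.
\]

Let $\mathcal J$ be the family of $m$-element subsets of block $p$ whose consecutive differences have product at most $K_1^m$. It is deterministic, and
\begin{equation}\label{eq:J}
\#\mathcal J\le k\sum_{n_1,\dots,n_{m-1}\ge1}\Big(\frac{K_1^m}{n_1\cdots n_{m-1}}\Big)^2\le k(2K_1^2)^m.
\end{equation}

\smallskip\emph{Step 3: The error terms.} Define
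\[
\Gamma_i=\frac1{s_i}\sup_{i-1\le x\le i}|B_x-B_i|+\sum_{b=1}^d\sum_{j\ge1}\frac{2^{|i-j|/2}}{s_j}\,\E[e_{ij}(0)\,|\,\mathcal F_0^b].
\]
The variable $\Gamma_i$ depends only on $W^i$, $Z^i$, the $i$-th bridge and, if $i=1$, on $G$. So the $\Gamma_i$ are independent. By Lemma \ref{lem:gauss} i.\ and ii., $\|\Gamma_i\|_\psi\le C$, and hence $\E e^{\Gamma_i}\le C$.

If $D$ has a zero in $[j-1,j]$, then $\mu_*(B_j)\le s_j\Gamma_j$. Taking conditional expectations in \eqref{eq:lin} gives
\[
|P^b(0,h)-B_jh|\le C_02^{-j}\,\E[\Delta_j(0)\,|\,\mathcal F_0^b]\qquad\text{for }|h|\le\rho2^{-j}.
\]
Thus, if $z_p\le R$ and $j=j_r\le2k$,
\begin{equation}\label{eq:AG}
A_j(0)\le R+C\Theta_j,\qquad\text{where }\Theta_j=\sum_{i\ge1}2^{-|i-j|/2}\Gamma_i.
\end{equation}

For a fixed $J\in\mathcal J$ we have $\sum_{j\in J}\Theta_j=\sum_i\alpha_i\Gamma_i$, with $0\le\alpha_i\le6$ and $\sum_i\alpha_i\le6m$. By independence and Jensen's inequality,
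\[
\E\exp\Big(\frac16\sum_{j\in J}\Theta_j\Big)\le\prod_i\big(\E e^{\Gamma_i}\big)^{\alpha_i/6}\le C^m.
\]
By \eqref{eq:J}, there is a constant $K_2$ such that, outside an event of probability $ke^{-m}$, we have $\sum_{j\in J}\Theta_j\le K_2m$ for all $J\in\mathcal J$.

\smallskip\emph{Step 4: Conclusion.} The three exceptional events have total probability at most $Ce^{-c\sqrt k}$. Suppose that none of them occurs, that $z_p\le R$, and that block $p$ is not poor. Then $\{j_1,\dots,j_m\}\in\mathcal J$. So at least $m/2\ge\gamma\sqrt k$ of these scales satisfy $\Theta_j\le2K_2$. By \eqref{eq:AG}, block $p$ is $(K,\gamma)$-rich at $0$ with $K=R+2CK_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:few}]
Take $\delta$ and $\eta_0$ from Lemma \ref{lem:poor}. Put $\eta=\eta_0/3$ and $R=\max(1,C_1/\eta)$, and take $K$ and $\gamma$ from Lemma \ref{lem:folds}.

By \eqref{eq:norm}, outside an event of probability $1/v_n$, at most $\eta n$ blocks $p<n$ have $z_p>R$. By Lemma \ref{lem:folds}, outside an event of probability
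\[
\sum_{p\ge\lfloor\eta n\rfloor}C\exp(-c2^{p/2})\le C/v_n,
\]
every block $p\ge\lfloor\eta n\rfloor$ with $z_p\le R$ is poor or $(K,\gamma)$-rich at $0$. Outside these two events, $\mathcal A_{q,n}(0)$ implies that at most $3\eta n=\eta_0n$ of the blocks $q,\dots,n-1$ are not poor. Since $v_q\ge1$, the proposition follows from Lemma \ref{lem:poor}.
\end{proof}

\end{document}
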